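# Inevitable Discrimination and Temporary Quotas in a Search Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the perfect foresight paths of a continuous time version of Gu and Norman's search model of statistical discrimination. Under a sharp condition, any initial gap between two identical groups, however small, leads to lasting discrimination in *every* equilibrium. A hiring quota produces exactly equal treatment in bounded time, again in every equilibrium. Whether the quota can be temporary depends on how it ends. For any repeal date fixed in advance, there is an equilibrium in which discrimination returns for good. If repeal instead follows a long enough spell of observed parity, then in every equilibrium the quota ends in bounded time and discrimination never returns.

## 1 Introduction

Discrimination is *self-fulfilling* when unequal treatment induces the behavior that makes it profitable. Since Arrow (1973), the usual result has been that such an outcome is one equilibrium among several. This leaves two questions open. Can a market of forward-looking agents find its own way from unequal to equal treatment? If not, can a *temporary* policy take it there for good? The second is the question of Coate and Loury (1993), who show that affirmative action may have to last forever.

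Gu and Norman (2020) provide a promising setting for both. In their model, qualified workers who expect strict screening settle for low tech jobs. This drains their group's pool of unemployed of qualified workers, which justifies the strict screening. They argue informally that a symmetric steady state with mixing is fragile, and that a quota removes asymmetric steady states. They leave the adjustment dynamics open.

We analyze these dynamics in their leading case, in which the symmetric steady state is unique and mixed. We impose no adjustment rule and no equilibrium selection. There are three main results.

First, discrimination can be unavoidable. If an explicit inequality holds, every equilibrium that starts with unequal pools keeps returning to a gap whose size does not depend on the initial gap. If the inequality is reversed, equality can be approached from every nearby state. For a small minority we also locate the long run outcome and show that the ranking of the groups becomes permanent.

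Second, a quota works along every equilibrium path. For all parameter values the unemployment gap closes at least as fast as jobs turn over. In the leading case it closes completely in bounded time, after which the quota does not bind.

Third, the exit rule matters. A repeal date, however distant, allows workers to anticipate discrimination and to recreate the gap before the quota expires. A rule that repeals the quota after a spell of parity eliminates all such equilibria. It needs no information on workers' types or firms' beliefs.

We change the original model in two substantive ways. Time is continuous, and an unqualified hire is detected at once, which corresponds to a revelation probability of one. The proofs use both changes. In discrete time, for instance, a whole cohort decides together and could close a small gap in one step.

Rosén (1997), Pęski and Szentes (2013) and Onuchic and Ray (2023) obtain discrimination by discarding unstable equilibria. We discard no perfect foresight path. Small differences are also amplified in Bowles, Loury and Sethi (2014), through skill spillovers, and in Bardhi, Guo and Strulovici (2020), through employer learning. The closest dynamic analysis is Kim and Loury (2018), where a group with a sufficiently poor reputation cannot escape the worse of two steady states. Here a single group has one steady state, and any initial gap suffices. The spiraling paths in our analysis are familiar from their paper and from Krugman (1991) and Matsuyama (1991).

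Policies that remove discriminatory equilibria in static models appear in Echenique and Li (2022) and Zhu (2023). Convergence under parity constraints is studied by Hu and Chen (2018), whose workers do not anticipate wage dynamics, and by Mouzannar, Ohannessian and Srebro (2019), who take the population's law of motion as given. In Komiyama and Noda (2020) a temporary policy works by generating data. To our knowledge, the contrast between the two exit rules is new.

## 2 The Model

Agents are risk neutral and discount at rate $\rho>0$. Workers belong to observable groups $j\in\{f,m\}$ with population shares $\lambda^j>0$. In each group a fraction $\psi\in(0,1)$ is *qualified*. An unemployed worker receives flow value $b$ and meets firms at rate one. A firm met at date $t$ is *high tech* with probability $p(t)$ and *low tech* otherwise. Wages are exogenous, with $b<w_l<w_h$. Jobs end at rate $\phi>0$, and workers cannot quit.

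Any hire is worth $W_l>0$ to a low tech firm. To a high tech firm, a qualified hire is worth $W_q>0$. An unqualified hire is dismissed at once and yields $W_u<0$. Before hiring, the firm sees a signal $\theta\in[0,1]$ with distribution $F_q$ or $F_u$. The densities are smooth and positive on $(0,1)$, where $f_q/f_u$ has a positive derivative and range $(0,\infty)$.

Unqualified workers accept all offers. A qualified worker in group $j$ passes a high tech interview with probability $a^j$ and accepts a low tech offer with probability $\alpha^j$. The unemployment rates $x^j$ of qualified workers and $v$ of unqualified workers satisfy

$$\dot x^j=\phi(1-x^j)-x^j\left[pa^j+(1-p)\alpha^j\right],\qquad \dot v=\phi(1-v)-(1-p)v.\tag{1}$$

Nothing specific to a group affects $v$, so we take it to be common. The initial state is any point of the invariant cube $[\phi/(1+\phi),1]^3$.

It is convenient to use $\kappa^j=x^j/v$ and $\omega=\phi/v$, and to write $z=(\kappa^f,\kappa^m,\omega)$. The firms' prior about group $j$ is $\pi^j=\psi\kappa^j/(\psi\kappa^j+1-\psi)$, and (1) becomes

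$$\dot\kappa^j=\omega(1-\kappa^j)-\kappa^jpa^j+\kappa^j(1-p)(1-\alpha^j),\qquad \dot\omega=\omega(\phi+1-p-\omega).\tag{2}$$

We call $\xi=\kappa^m-\kappa^f$ the *gap*. It is zero exactly when the groups have equal unemployment rates.

## 3 Equilibrium Conditions

### 3.1 Firms' Problem

An unconstrained high tech firm chooses for each group the unique threshold attaining

$$g(\kappa)=\max_\theta\frac{\psi\kappa[1-F_q(\theta)]W_q+(1-\psi)[1-F_u(\theta)]W_u-(1-\psi)W_l}{\psi W_l}.\tag{3}$$

Let $a(\kappa)\in(0,1)$ be the resulting pass rate of qualified workers. It is smooth with $a'>0$. Under *laissez-faire* $a^j=a(\kappa^j)$, so firms discriminate exactly when $\xi\ne0$. In this regime we set $\Gamma=\sum_j\lambda^jg(\kappa^j)$.

Under the *quota*, each high tech firm must hire from the groups in proportion to their population shares. That is, $\psi\kappa^j[1-F_q(\theta^j)]+(1-\psi)[1-F_u(\theta^j)]$ must be the same for both groups. In this regime $\Gamma$ is the constrained maximum of the $\lambda$-weighted sum of the objectives in (3).

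**Lemma 1.** *Under the quota, $a^f$, $a^m$ and $\Gamma$ are continuous functions of $z$, and they take their laissez-faire values when $\xi=0$. If $\xi>0$, then $a^m<a^f$ and $0<\kappa^ma^m-\kappa^fa^f<\xi$. The case $\xi<0$ is symmetric.*

All proofs are in the appendix.

### 3.2 Equilibrium Entry

Entry is free and the two kinds of vacancy cost the same, so only the more profitable kind is posted. The advantage of a low tech vacancy is proportional to $Y=\sum_j\lambda^j\kappa^j\alpha^j-\Gamma$. Hence

$$p=0\ \text{ if }Y>0,\qquad p=1\ \text{ if }Y<0.\tag{4}$$

This weights the groups by their numbers of unemployed, as random matching requires. Gu and Norman use population weights.

With a single group, firms are indifferent when $\alpha$ equals $\hat\alpha(\kappa)=g(\kappa)/\kappa$. The envelope theorem gives $g'>0$ and $g'>\hat\alpha$, so $\hat\alpha$ is strictly increasing.

### 3.3 Workers' Optimization

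Let $V_0^j,V_l^j,V_h^j$ be a qualified worker's values of unemployment and of the two jobs. Then $V_h^j-V_l^j=D=(w_h-w_l)/(\rho+\phi)$. Define the *surplus* $s^j=(V_l^j-V_0^j)/D$ and the constant $Q^*=(w_l-b)/D$. Subtracting the Bellman equations gives

$$\dot s^j=(\rho+\phi)s^j+pa^j(1+s^j)+(1-p)\max\{s^j,0\}-Q^*.\tag{5}$$

The surplus is the unique bounded solution, and it lies in $(-1,Q^*/(\rho+\phi)]$. Optimal acceptance requires $\alpha^j=1$ if $s^j>0$ and $\alpha^j=0$ if $s^j<0$. We write $\sigma=s^f-s^m$.

**Definition.** Let the quota apply before date $T\in[0,\infty]$ and laissez-faire from $T$ on. An *equilibrium* consists of bounded Lipschitz paths $(z,s^f,s^m)$ and measurable $p,\alpha^f,\alpha^m\in[0,1]$ that satisfy (2), (4), (5) and optimal acceptance at almost every date. It is *symmetric* on an interval if $\xi=\sigma=0$ there.

**Lemma 2.** *An equilibrium exists for every $T$ and every initial state.*

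## 4 Equilibria without Discrimination

If $s=0$ over an interval of a symmetric path, then $p=\hat p(\kappa)=Q^*/a(\kappa)$, and

$$\dot\kappa=\omega(1-\kappa)-\kappa Q^*+\kappa(1-\hat p)(1-\hat\alpha),\qquad\dot\omega=\omega(\phi+1-\hat p-\omega).\tag{6}$$

The rest points of (6) correspond to the zeros of

$$G(\kappa)=\phi+1-\hat p-\kappa\left[\phi+Q^*+(1-\hat p)\hat\alpha\right].$$

**Assumption 1.** *There are $\kappa_0<\kappa_1<1$ with $a(\kappa_0)=Q^*$, $\hat\alpha(\kappa_0)>0$, $\hat\alpha(\kappa_1)=1$ and $G(\kappa_0)<0<G(\kappa_1)$. Between them $G$ has a single zero $\kappa^*$. Moreover $G'(\kappa^*)>0$, and $\alpha^*=\hat\alpha(\kappa^*)$ differs from $\lambda^f$ and $\lambda^m$.*

The first sentence is the counterpart of the hypothesis of Gu and Norman's Proposition 6. The second is the uniqueness case that they emphasize, and the third is generic. We maintain the assumption unless we say otherwise. Let $p^*=\hat p(\kappa^*)$, and let $z^*$ be the corresponding steady state.

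**Proposition 1.** *The steady state is the only symmetric equilibrium defined on the whole time line $\mathbb R$.*

Thus a long spell of nearly equal treatment must be spent mostly near $z^*$. This is what allows a local calculation to restrict all equilibria.

## 5 Equilibria with Discrimination

Let $\varepsilon=\kappa^*a'(\kappa^*)/a(\kappa^*)$ be the elasticity of the pass rate with respect to the prior odds, and let

$$\chi=\begin{cases}\alpha^*&\text{if }\alpha^*<\min_j\lambda^j,\\0&\text{if }\min_j\lambda^j<\alpha^*<\max_j\lambda^j,\\\alpha^*-1&\text{if }\alpha^*>\max_j\lambda^j.\end{cases}$$

**Proposition 2.** *Consider laissez-faire.*

*(a) Suppose $\rho>\varepsilon(Q^*+\chi)$. There are $c,L>0$, depending only on the parameters, with the following property. In every equilibrium with $\xi(0)\neq0$, every sufficiently late interval of length $L$ contains a date with $|\xi|>c$. Consequently*

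$$\liminf_{t\to\infty}\frac1t\int_0^t|a^m-a^f|$$

*has a positive lower bound that is common to all these equilibria.*

*(b) Suppose $\rho<\varepsilon(Q^*+\chi)$. From every initial state close enough to $z^*$ there is an equilibrium with $\xi\to0$.*

A small gap need not widen at once. Workers in the group that is behind may hold out because they expect better treatment. But for them to be strictly pickier than the other group, they must expect to be treated *better* than that group for a while. The gap must therefore overshoot. The inequality in (a) says that these swings grow. The harder part of the proof shows that no detour far from the steady state can land exactly on equality.

### 5.1 A Small Minority

Proposition 2 allows the groups to trade places. For a small minority we can exclude this. Define $\kappa_L<\kappa^*<\kappa_H$ as the solutions of

$$\phi+1-p^*=\kappa\left[\phi+p^*a(\kappa)+(1-p^*)\alpha\right]$$

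for $\alpha=1$ and $\alpha=0$. These are the long run pools of a group that faces $p^*$ and always accepts, or always rejects, low tech jobs.

**Proposition 3.** *Suppose $\rho>p^*\kappa a'(\kappa)$ on $[\kappa_L,\kappa_H]$, and fix $\eta>0$. If $\lambda^f$ is small enough, then in every laissez-faire equilibrium with $\xi(0)\ne0$, the pair $(\kappa^f,\kappa^m)$ eventually remains within $\eta$ of $(\kappa_L,\kappa^*)$, or eventually remains within $\eta$ of $(\kappa_H,\kappa^*)$.*

### 5.2 Numerical Example

Take $f_q=2\theta$, $f_u=2(1-\theta)$, $W_q=-W_u=1$ and $\phi=0.06$, as in Gu and Norman's first example. Let $\psi=0.6$ and $W_l=0.04$, and choose $b$ so that $Q^*=0.3439$. Appendix B verifies Assumption 1, with $0.51<\alpha^*<0.54$ and $\varepsilon\approx0.72$.

With groups of equal size, $Q^*+\chi<0$, so discrimination is inevitable *at every discount rate*. With a minority share below $0.46$, the critical rate is about $0.25$. Both cases of Proposition 2 therefore occur on open sets of parameters.

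## 6 Affirmative Action

### 6.1 A Permanent Quota

**Proposition 4.** *Let $T=\infty$.*

*(a) Whether or not Assumption 1 holds, every equilibrium satisfies*

$$|x^m(t)-x^f(t)|\le e^{-\phi t}\,|x^m(0)-x^f(0)|.$$

*(b) Under Assumption 1 there is a date $T^*$ after which every equilibrium, from every initial state, is symmetric.*

The quota gives the easier standard to the group with the weaker pool. If that group were nonetheless more eager for low tech jobs, it would keep the easier standard forever, and its eagerness would be irrational. Note that (a) makes no use of the entry condition, so it holds for any path of labor demand.

### 6.2 Ending the Quota

A *calendar sunset* fixes $T<\infty$ in advance. A *parity sunset* with waiting period $\ell$ repeals the quota once the unemployment rates have been equal for $\ell$ consecutive units of time. An equilibrium under this rule is an equilibrium whose repeal date satisfies

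$$T=\inf\{t\ge\ell:\ \xi=0\text{ on }[t-\ell,t]\},$$

where $\inf\emptyset=\infty$. Under both rules repeal is anticipated and irreversible.

**Proposition 5.**

*(a) There are $c,L>0$ such that, for every calendar sunset $T$ and every initial state with $\xi(0)\ge0$, some equilibrium has $\xi(t)\ge c$ for all $t\geq T+L$.*

*(b) If $\ell$ is large enough, the equilibria under the parity sunset are exactly those under the permanent quota. In all of them the quota is repealed by date $T^*+\ell$, and the groups are treated identically from $T^*$ on.*

Workers who expect discrimination after repeal start accepting low tech jobs before it. Under a calendar sunset, this creates the gap that confirms their expectation. Under a parity sunset, the same behavior postpones repeal. Lasting parity thus shows that the groups have equal expectations as well as equal pools.

## 7 Conclusion

In an open set of economies, no equilibrium leads from unequal to equal treatment without intervention, while a temporary quota with the right exit rule does so in every equilibrium.

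The guarantee is for perfect foresight and exact parity. Under the condition of Proposition 2(a), an unforeseen shock that reopened the gap would bring discrimination back, which is a reason to keep the slack quota in reserve. We have not treated sunspots, gradual detection of unqualified workers, or endogenous wages.

## Appendix A: Omitted Proofs

Statements about derivatives and controls hold almost everywhere. The letter $C$ denotes a constant that may change from line to line, and $y^+=\max\{y,0\}$.

### A.1 Proof of Lemma 1

Let $h$ be the common value in the quota constraint. The marginal profit from $h$ in each group is proportional to the expected value of the marginal hire. This is strictly decreasing in $h$ and equals $W_q$ at $h=0$. The optimal $h$ is therefore unique and positive, and it is continuous in $z$ by the maximum theorem. When $\xi=0$, the unconstrained optimum is feasible.

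When $\xi>0$, equal hiring requires $\theta^m>\theta^f$. So $a^m<a^f$, and group $m$ supplies fewer unqualified hires per head. It must then supply more qualified hires, which gives $0<\kappa^ma^m-\kappa^fa^f<\xi$. ∎

### A.2 Preliminary Facts

In either regime, (2), (5) and Lemma 1 give

$$\dot\xi=(1-p)\kappa^f(\alpha^f-\alpha^m)+O(|\xi|),\tag{7}$$

$$\dot\sigma=d\,\sigma+p(1+s^m)(a^f-a^m),\qquad \dot s^j=d^js^j+pa^j-Q^*,\tag{8}$$

where $d(t),d^j(t)\in[\rho+\phi,\rho+\phi+1]$. We use three facts repeatedly.

**(F1)** A Lipschitz function has derivative zero almost everywhere on a level set. In particular, $pa^j=Q^*$ on $\{s^j=0\}$.

**(F2)** Suppose $(1-p)(\alpha^f-\alpha^m)=0$ on an interval and $\xi=\sigma=0$ at one endpoint. Then the path is symmetric on the interval, by Gronwall's inequality applied to (7) and then (8).

**(F3)** Under the quota, a path cannot leave $\{\xi>0,\sigma>0\}$ or $\{\xi<0,\sigma<0\}$, and $|\sigma|$ grows exponentially there. In the first set, $\alpha^f\ge\alpha^m$ gives $\dot\xi\ge-C\xi$, and $a^f>a^m$ gives $\dot\sigma\ge(\rho+\phi)\sigma$. The second set is symmetric.

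### A.3 Proof of Lemma 2

For $\eta>0$ let $\Phi(y)=\min\{1,y^+/\eta\}$. An *$\eta$-path* is a bounded solution of (1) and (5) with

$$p=1-\Phi(Y),\qquad\alpha^m=\Phi(s^m),\qquad\alpha^f=\Phi\left(s^f+\eta\mathbf 1\{t\ge T\}\right).$$

Equations (7) and (8) and fact (F3) also hold for these paths.

**Lemma A1.** *Take a sequence of equilibria, or of $\eta_n$-paths with $\eta_n\to0$, and shift each arbitrarily in time. Repeal dates and population shares may vary with $n$. A subsequence converges to an equilibrium on the limiting time interval. Convergence is locally uniform in $(z,s)$ and weak in $p$ and $(1-p)\alpha^j$.*

*Proof.* By Arzelà–Ascoli and weak compactness, pass to a subsequence along which all these objects converge. Where $p<1$, define $\alpha^j$ by dividing the limit of $(1-p_n)\alpha_n^j$ by $1-p$. Where $p=1$, put $\alpha^j=\mathbf 1\{s^j>0\}$.

Equations (1) and (5) are affine in the weakly convergent controls, so they hold in the limit. Acceptance is optimal because a strict sign of $s^j$ is locally shared by $s_n^j$. Since $(1-p)Y$ is the weak limit of $(1-p_n)Y_n\ge0$, we have $p=1$ when $Y<0$. It remains to show that $Y\le0$ when $p>0$. We may ignore the limiting repeal date.

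Near any date with $\sum\lambda^j\kappa^j\mathbf 1\{s^j>0\}>\Gamma$, we have $p_n=0$ for large $n$. This settles the dates with $p=1$.

For the others, fix $\gamma>0$. Cover time by countably many short compact intervals $I$. On each, freeze $\lambda^j\kappa^j$ and $\Gamma$ at constants, so that $Y_n$ changes by at most $\gamma$ for large $n$. Let $\hat Y_n$ be the frozen expression, with $\alpha_n^j$ replaced by $\mathbf 1\{s_n^j>0\}$ in the case of exact equilibria. Then $Y_n\ge\hat Y_n-\gamma$. By (F1), $Y_n\le\hat Y_n+\gamma$ where $p_n=0$.

For large $n$, we have $p_n=0$ on the open set $\{\hat Y_n>2\gamma\}$. When $p_n=0$, surpluses near zero are falling. So $\hat Y_n$ cannot rise on a component of this set, even at its left endpoint, and the set is an initial segment of $I$. On the rest of $I$, $(1-p_n)Y_n\le3\gamma$. Along a subsequence the ends of these segments converge, so $(1-p)Y\le3\gamma$ wherever $p>0$. Let $\gamma\to0$. ∎

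Now let $T<\infty$, and label the groups so that $\xi(0)\ge0$. Modify the model after $T$ by setting $a^f=a(\min_j\kappa^j)$ and $a^m=a(\max_j\kappa^j)$.

Consider the paths $(x,v,s)$ with values in $[\phi/(1+\phi),1]^3\times[-1,Q^*/(\rho+\phi)]^2$ and a fixed large Lipschitz constant. They form a convex set that is compact under locally uniform convergence. Given such a path, compute $a^j$ from its state, and $\alpha^j$ and $p$ from the formulas for an $\eta$-path. Then solve (1) from the initial state and take the bounded solution of (5). This is a continuous self-map, so it has a fixed point by the Schauder–Tychonoff theorem.

At the fixed point $a^f\le a^m$ after $T$. By (8) and boundedness, $\sigma\ge0$ on $[T,\infty)$. If $\xi$ became negative before $T$, then by (7) there would be a date before $T$ with $\xi<0$ and $\sigma<0$. Fact (F3) would give $\sigma(T)<0$, a contradiction. After $T$ we have $\alpha^f\geq\alpha^m$, so (7) keeps $\xi\geq0$.

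The modification therefore has no effect, and we have an $\eta$-path. It satisfies

$$\xi\ge0\ \text{ at all dates},\qquad \alpha^m=0\ \text{ or }\ \alpha^f=1\ \text{ at each date after }T.\tag{9}$$

Let $\eta\to0$ and apply Lemma A1. For a permanent quota, apply it again as $T\to\infty$. ∎

### A.4 Proof of Proposition 1

On a symmetric stretch, (7) lets us replace both $\alpha^j$ by $\alpha=\sum\lambda^j\alpha^j$. Then $Y=\kappa(\alpha-\hat\alpha)$. Let $\underline\kappa<\kappa_0$ be the zero of $\hat\alpha$. Entry and (F1) imply:

- If $\kappa<\underline\kappa$, or if $s>0$ and $\kappa<\kappa_1$, then $p=0$ and $\dot\kappa\ge\phi(1-\kappa_1)>0$.
- If $\kappa>\kappa_1$, or if $s<0$ and $\kappa>\underline\kappa$, then $p=1$.
- On $\{s=0\}$, we have $p=\hat p(\kappa)$ and (6) holds.

Call a date *mixing* if $s=0$ and $\kappa_0<\kappa<\kappa_1$. Near such a date $s$ is pushed toward zero from both sides. So the path follows (6) until $\kappa$ reaches $\kappa_0$ or $\kappa_1$.

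Put $\omega_i=\kappa_iQ^*/(1-\kappa_i)$, $a_1=a(\kappa_1)$ and $p_1=\hat p(\kappa_1)$. At $\kappa=\kappa_i$, system (6) gives $\dot\kappa=(1-\kappa_i)(\omega-\omega_i)$. The inequalities $G(\kappa_0)<0<G(\kappa_1)$ read

$$\phi<\omega_0,\qquad\omega_1<\phi+1-p_1.\tag{10}$$

For $w\in(\omega_1,\phi+1-p_1)$, define $B_w=s+a_1\log\min\{\omega/w,1\}$. We claim that

$$\dot B_w\ \text{ has a positive lower bound on }\{s\ge0,\ \kappa\ge\kappa_1\}.\tag{11}$$

On this set $\dot s\ge pa_1-Q^*$. If $\omega<w$, then $\dot B_w\ge a_1(\phi+1-w-p_1)>0$. If $\omega\ge w$, then $\dot B_w=\dot s$, and there are two cases. Either $\kappa>\kappa_1$ and $p=1$, or $\kappa=\kappa_1$ and $\dot\kappa=0$, which gives $pa_1\ge Q^*w/\omega_1$. This proves (11).

**Lemma A2.** *Let an equilibrium be symmetric on an interval $I$ that begins at $t_0$. Suppose that at $t_0$ either*

*(i) $\underline\kappa\le\kappa\le\kappa_0$, $\omega\le\omega_0$ and $s\le0$, or*

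*(ii) $\kappa=\kappa_1$, $\omega\ge\omega_1$ and $s=0$.*

*Then $s\ne0$ at all later dates in $I$, and $I$ is bounded.*

*Proof.* (i) As long as $\kappa<\kappa_1$, the entry rules keep $s\le0$ and $\kappa\ge\underline\kappa$. At almost every such date, either $p=1$, or $p=\hat p(\kappa)$, or $\kappa=\underline\kappa$ and $\dot\kappa=0$. In the last case $\omega(1-\underline\kappa)\le\underline\kappa a(\underline\kappa)$, so $\omega<\omega_0$. In the first two cases $1-p\le C(\kappa-\kappa_0)^+$, and $pa\ge Q^*$ if $\kappa\ge\kappa_0$.

By (2) and (10), $e=(\kappa-\kappa_0)^++(\omega-\omega_0)^+$ therefore satisfies $\dot e\le Ce$. Hence $e=0$ and $pa\le Q^*$ on $I$. By (8), a later zero of $s$ would require $pa=Q^*$ on an interval. That means $\kappa=\kappa_0$, $p=1$ and $\omega=\omega_0$ there, contradicting $\dot\omega=\omega_0(\phi-\omega_0)<0$. So $s<0$ and $\dot s\le(\rho+\phi)s$. Since $s$ is bounded, so is $I$.

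(ii) Just after $t_0$ we have $s\ge0$, because $s<0$ gives $p=1$ and $\dot s>0$.

We also have $\omega>\omega_1$ just after $t_0$. This needs proof only if $\omega(t_0)=\omega_1$. In that case $\kappa>\kappa_1$ gives $\dot\kappa<0$, so $\kappa\le\kappa_1$. Below $\kappa_1$, $p$ is $0$ or $\hat p(\kappa)$. At $\kappa_1$, entry gives $(1-p)(1-\alpha)=0$, and $\dot\kappa=0$ gives $p=p_1\omega/\omega_1$. Thus $p\le p_1+o(1)$, and $\dot\omega>0$ by (10).

With $\omega>\omega_1$ and $s\ge 0$, we have $\dot\kappa\ge-C(\kappa_1-\kappa)$ below $\kappa_1$, so $\kappa\ge\kappa_1$. As in the proof of (11), $pa>Q^*$. Hence $s>0$ just after $t_0$.

Fix such a date and choose $w$ below the current $\omega$, so that $B_w=s>0$. While $s>0$, $\kappa$ cannot fall below $\kappa_1$, so $B_w$ grows at least linearly. Since $s\ge B_w$, the surplus stays positive and $I$ is bounded. ∎

Now take a symmetric equilibrium on $\mathbb R$. It never satisfies (i) or (ii). Also, no bounded variable can have a derivative of one sign, bounded away from zero, throughout the past.

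*Step 1: $\kappa\ge\kappa_0$.* A passage from $\kappa_0$ to lower values requires $s\le0$ and $\omega\le\omega_0$, since otherwise $\dot\kappa>0$ nearby. That is case (i). So if $\kappa<\kappa_0$ at some date, this holds throughout the past.

There $pa<Q^*$, so $s$ crosses zero only downward and has a constant strict sign in the distant past. If $s>0$, then $\dot\kappa\ge\phi(1-\kappa_1)$ throughout, which is impossible. If $s<0$, the same reasoning shows that $\kappa\ge\underline\kappa$. Moreover $\omega\le\omega_0$, because $\omega>\omega_0$ forces $p=1$ and $\dot\omega\le\omega_0(\phi-\omega_0)$. This is again case (i).

*Step 2: $s\ge0$.* When $s<0$ we have $p=1$ and $pa\ge Q^*$. By (8), $s<0$ would then hold throughout the past. Hence $\omega=\phi$ there, and $\dot\kappa\le\phi(1-\kappa_0)-\kappa_0Q^*<0$, which is impossible.

*Step 3: every date is mixing.* By (11), $\kappa<\kappa_1$ at arbitrarily early dates. At such a date $s=0$, since otherwise $p=0$ and $\dot\kappa\geq\phi(1-\kappa_1)$ throughout the past. Also $\kappa\ne\kappa_0$, since Step 1 would then force $\omega\le\omega_0$, which is case (i). So there are arbitrarily early mixing dates. After one, reaching $\kappa_0$ or $\kappa_1$ along (6) would give (i) or (ii).

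*Step 4: the path is constant.* We use the standard argument for planar cooperative systems (Hirsch, 1982). The Jacobian of (6) has positive off-diagonal entries. On a nonconstant solution, once $\dot\kappa\dot\omega\ge0$, the two derivatives share a strict sign forever after. Before that they have fixed opposite signs. Hence the solution converges as $t\to\pm\infty$, and one coordinate is strictly monotone on $\mathbb R$. This gives two distinct rest points, contrary to Assumption 1. ∎

### A.5 Paths Near Equality

Define the *pivotal surplus* $s^P$ as follows. It is $\max_js^j$ if $\alpha^*<\min_j\lambda^j$, it is $\min_js^j$ if $\alpha^*>\max_j\lambda^j$, and otherwise it is the larger group's surplus. When $\sigma\ne0$, let $P$ be the group that has this surplus and $N$ the other group.

**Lemma A3.** *There is $k_0>0$ such that, for every small neighborhood $U$ of $(z^*,0,0)$, there are $c,L_0>0$ with the following property. If an equilibrium, for any $T$, has $|\xi|\le c$ on $[t_1-L_0,t_2+L_0]$, then on $[t_1,t_2]$ it lies in $U$ and satisfies*

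$$s^P=0,\qquad p=p^*+o(1),\qquad Y=0,\qquad\dot\xi\operatorname{sgn}\sigma\ge k_0\ \text{ where }\sigma\ne0.$$

*Here $o(1)$ vanishes as $U$ shrinks.*

*Proof.* If no $c$ and $L_0$ placed the path in $U$, Lemma A1 would give an equilibrium on $\mathbb R$ with $\xi\equiv0$ other than the steady state. By (8) and boundedness it has $\sigma\equiv0$, contradicting Proposition 1.

In $U$, $s^P>0$ implies $Y>0$, so $p=0$ and both surpluses fall. Likewise $s^P<0$ implies $p=1$, and both rise. The speeds are bounded away from zero. So $s^P$ reaches zero within one unit of time and stays there, and we add one to $L_0$.

By (F1), $p=p^*+o(1)$, so $Y=0$. If $\sigma\ne0$, then $\alpha^N\in\{0,1\}$, and $Y=0$ gives $\alpha^P-\alpha^N=(\alpha^*-\alpha^N)/\lambda^P+o(1)$. Thus $\alpha^f-\alpha^m$ is bounded away from zero and has the sign of $\sigma$. Apply (7). ∎

**Lemma A4.** *Suppose $\xi=\sigma=0$ at $t_0$, and let $\kappa,\omega,s$ be the values there. Suppose laissez-faire holds on the relevant side of $t_0$.*

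*(a) The path is symmetric just before $t_0$, unless (i) or (ii) of Lemma A2 holds at $t_0$.*

*(b) It is symmetric just after $t_0$ in each of these cases: $s\ne0$; $\kappa_0<\kappa<\kappa_1$; $\kappa=\kappa_0$ and $\omega<\omega_0$; $\kappa=\kappa_1$ and $\omega>\omega_1$.*

*Proof.* If $s\ne0$, both groups act alike near $t_0$. If $\kappa>\kappa_1$, then $p=1$ near $t_0$. Fact (F2) covers both cases, so assume $s=0$ and $\kappa\le\kappa_1$. We work on a short one-sided neighborhood $I$ of $t_0$.

*Case 1: $\kappa\le\kappa_0$.* For (a), suppose $\kappa<\kappa_0$, or $\kappa=\kappa_0$ and $\omega>\omega_0$. In the latter case $\dot\kappa^j\ge\omega(1-\kappa^j)-\kappa^ja^j>0$. Either way $\kappa^j<\kappa_0$ before $t_0$, so $pa^j<Q^*$. By (8) both surpluses are positive, and (F2) applies.

For (b), suppose $\kappa=\kappa_0$ and $\omega<\omega_0$. We have $\dot s^j=-(1-p)Q^*+o(1)$, and $p=1$ when both surpluses are negative. Integrating up to the last date in $[t_0,t]$ at which some surplus is nonnegative gives $\int_{t_0}^t(1-p)=o(t-t_0)$. So (2) gives

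$$\kappa^j(t)=\kappa_0+\left[(1-\kappa_0)(\omega-\omega_0)+o(1)\right](t-t_0)<\kappa_0.$$

By (8) both surpluses are negative after $t_0$, and (F2) applies.

*Case 2: $\kappa=\kappa_1$.* Let $H=\Gamma-\sum\lambda^j\kappa^j$, so that $H(t_0)=0$ and $Y=-H-\sum\lambda^j\kappa^j(1-\alpha^j)$. If $\min_js^j<0$, then $p=1$ and both surpluses rise. If $\min_js^j>0$ and $H<0$, then $p=0$ and both fall.

Call a date *active* if $\min_js^j=0$ and $H<0$. An active date is followed by active dates as long as $H<0$. At other dates $(1-p)(1-\alpha^j)=0$ for both groups. By (F2) it suffices to exclude active dates. At active dates $p=p_1+o(1)$, $Y=0$ and $\alpha^j=1-o(1)$, so

$$\dot H=(g'(\kappa_1)-1)(1-\kappa_1)(\omega-\omega_1)+o(1),\qquad g'(\kappa_1)>1.$$

If $\omega<\omega_1$, an active date before $t_0$ would make $H$ fall until $t_0$, contradicting $H(t_0)=0$. If $\omega>\omega_1$, then after $t_0$ we have $\min_js^j\ge0$. Each date with $H<0$ is then active or has $p=0$, and in both cases $\dot H>0$. So $H\ge0$ after $t_0$.

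*Case 3: $\kappa_0<\kappa<\kappa_1$.* For a nonempty set $A$ of groups, let $Y_A=\sum_{j\in A}\lambda^j\kappa^j-\Gamma$. Let $O_A$ be the set of dates in $I$ with $\min_{j\in A}s^j>0$ and $Y_A>0$. On $O_A$ we have $p=0$, and both surpluses fall.

If $Y_A(t_0)\ne0$, then $Y_A$ has constant sign on $I$. If $Y_A(t_0)=0$, then $\sum_{j\in A}\lambda^j=\hat\alpha(\kappa)$. On $O_A$ we have $\dot\kappa^j\ge\omega(1-\kappa^j)$, with equality for $j\in A$. Hence $\dot Y_A\le(\hat\alpha-g')\omega(1-\kappa)+o(1)<0$. In both cases $O_A$ cannot be entered, so it is an initial segment of $I$. The same is true of $O_\emptyset=\{\max_js^j<0\}$, where $p=1$ and both surpluses rise.

After $t_0$ all these sets are empty. If one of them extends up to $t_0$ from the left, then either $p=1$ on $I$, or $p=0$ on $I$ and (8) gives $s^f=s^m>0$. Then (F2) applies. So, shrinking $I$, we may assume that they are all empty.

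It follows that $\min_js^j\le0\le\max_js^j$. Also $(1-p)Y=0$. Indeed, a date with $Y>0$ has $p=0$, so by (F1) its surpluses are nonzero and it lies in some $O_A$. When $\sigma>0$ and $p<1$, we therefore have

$$\alpha^f=\min\{1,\Gamma/(\lambda^f\kappa^f)\},\qquad\alpha^m=(\Gamma-\lambda^f\kappa^f)^+/(\lambda^m\kappa^m),$$

and symmetrically when $\sigma<0$. By (7), $\dot\xi=(1-p)K+O(|\xi|)$ where $\sigma\neq 0$. Here $K$ is one of two Lipschitz functions of $z$, according to the sign of $\sigma$. It has that sign and is bounded away from zero.

We now eliminate $p$. Set

$$y=\frac{s^f}{a^f}-\frac{s^m}{a^m},\qquad\zeta=\xi+K\frac{s^f}{a^f},\qquad k=(1-\hat p(\kappa^f))K.$$

The surpluses have weakly opposite signs, so $y$ has the sign of $\sigma$, and $|y|$ is comparable to $|s^f|+|s^m|$. Write $\hat p(\kappa^f)-\hat p(\kappa^m)=M\xi$, where $M(z)$ is smooth and positive. By (8), the derivative of $s^j/a^j$ is $p-\hat p(\kappa^j)+O(|y|)$. Hence, where $y\ne0$,

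$$\dot y=-M\xi+O(|y|),\qquad\dot\zeta=k+O(|\xi|+|y|).$$

The function $E=ky+M\zeta^2/2$ is Lipschitz in time, since $K$ switches only when both surpluses vanish. It is comparable to $|y|+\xi^2$. Because $\zeta-\xi=O(|y|)$, the leading terms of $\dot E$ cancel, and $|\dot E|\le CE$. On $\{y=0\}$, (F1) gives $\xi=0$, so $E=\dot E=0$. As $E(t_0)=0$, Gronwall's inequality gives $E=0$ on $I$. ∎

### A.6 Proof of Proposition 2

*Step 1: swings.* Consider laissez-faire in the situation described by Lemma A3. While $\sigma\ne0$, the gap moves at speed at least $k_0$ in the direction of $\sigma$. If the gap stays small, $\sigma$ must therefore return to zero. When it does, $\xi$ has the strict sign that $\sigma$ had, since otherwise (8) would have made $|\sigma|$ grow throughout. By (8), $\sigma$ then crosses zero transversally.

So a path that stays in this situation, and has $(\xi,\sigma)\ne0$ at some date, passes through an infinite sequence of *swings* between zeros of $\sigma$. Let $\delta_n>0$ be the value of $|\xi|$ at the $n$th zero. We compute $\delta_{n+1}$ by the return map method for piecewise smooth systems (Filippov, 1988).

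*Step 2: one swing.* During a swing, $\alpha^N=e\in\{0,1\}$ and $p=\hat p(\kappa^P)$. Put $\bar\kappa=\sum\lambda^j\kappa^j$ and $\delta=\kappa^N-\kappa^P$. Then $\kappa^P=\bar\kappa-\lambda^N\delta$, $\kappa^N=\bar\kappa+\lambda^P\delta$ and $\Gamma=g(\bar\kappa)+O(\delta^2)$. Since $Y=0$, the pair $(\bar\kappa,\omega)$ obeys (6) up to $O(|\delta|)$, so its velocity is $o(1)$. Moreover,

$$\dot\delta=-\omega\delta-p(\kappa^Na^N-\kappa^Pa^P)+(1-p)\left[\delta+\frac{\Gamma-e\kappa^N}{\lambda^P}\right],\qquad\dot s^N=d^Ns^N+Q^*\left(\frac{a^N}{a^P}-1\right).$$

At the steady state, the value and the $\delta$-derivative of the first right-hand side are

$$k=\frac{(1-p^*)\kappa^*(\alpha^*-e)}{\lambda^P},\qquad k_1=-\phi-(1+\varepsilon)Q^*-(1-p^*)e-\frac{p^*\varepsilon\lambda^N(\alpha^*-e)}{\lambda^P}.$$

The coefficient $d^N$ equals $d_0+o(1)$, where $d_0=\rho+\phi+Q^*+(1-p^*)e$. Taylor expansion gives

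$$\frac{a^N}{a^P}-1=\frac{a'(\bar\kappa)}{a(\bar\kappa)}\,\delta\left[1+(\beta+o(1))\delta\right],\qquad\beta=\frac{a''(\kappa^*)}{2a'(\kappa^*)}(\lambda^P-\lambda^N)+\frac{\varepsilon\lambda^N}{\kappa^*}.$$

Let $t_*$ be the date at which $\delta=0$. Since $s^N$ vanishes at both ends of the swing,

$$\int \exp\left(-\int_{t_*}^td^N\right)\left(\frac{a^N}{a^P}-1\right)dt=0.$$

Change variables to $u=\delta\operatorname{sgn}k$. We have $t-t_*=(1+o(1))\delta/k$, and $(\bar\kappa,\omega)$ differs from its value at $t_*$ by $o(1)|\delta|$. After dividing by constants,

$$\int_{-\delta_n}^{\delta_{n+1}}u\left[1-(\gamma+o(1))u\right]du=0,\qquad\gamma=\frac{d_0+k_1}{|k|}-\beta\operatorname{sgn}k.$$

Hence $\delta_{n+1}=\delta_n+\frac23(\gamma+o(1))\delta_n^2$. Substituting for $k$, $k_1$, $d_0$ and $\beta$,

$$\gamma=\frac{(\rho-\varepsilon Q^*)\lambda^P}{(1-p^*)\kappa^*|\alpha^*-e|}-\operatorname{sgn}(k)\left[\frac{\varepsilon\lambda^N}{(1-p^*)\kappa^*}+\frac{a''}{2a'}(\lambda^P-\lambda^N)\right].$$

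*Step 3: two swings.* If $\alpha^*<\min_j\lambda^j$, then $e=0$ in consecutive swings and $P$ alternates. If $\alpha^*$ lies between the shares, then $P$ is fixed and $e$ alternates. If $\alpha^*>\max_j\lambda^j$, then $e=1$ and $P$ alternates. In these three cases the sum of the two values of $\gamma$, multiplied by $(1-p^*)\kappa^*$, is

$$\frac{\rho-\varepsilon Q^*}{\alpha^*}-\varepsilon,\qquad\frac{(\rho-\varepsilon Q^*)\lambda^P}{\alpha^*(1-\alpha^*)},\qquad\frac{\rho-\varepsilon Q^*}{1-\alpha^*}+\varepsilon.$$

So, for a constant $\Lambda>0$,

$$\delta_{n+2}=\delta_n+\Lambda\left[\rho-\varepsilon(Q^*+\chi)+o(1)\right]\delta_n^2.\tag{12}$$

*Step 4: part (a).* Choose $U$ so small that the bracket in (12) has a positive lower bound, and take $c$ from Lemma A3. Suppose that $|\xi|\le c$ from some date on. Infinitely many swings would make $\delta_n$ unbounded, so the path is eventually symmetric.

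Let $t_0$ be the first date from which it is symmetric forever. By Lemma A2, neither (i) nor (ii) holds at $t_0$. If $t_0>0$, Lemma A4(a) contradicts the choice of $t_0$. Hence $\xi(0)=0$. We have shown that $\xi(0)\ne0$ implies $|\xi|>c$ at arbitrarily late dates.

Next, there is $L$ such that, in every equilibrium, $|\xi(t)|\ge c$ implies $|\xi|>c$ somewhere in $[t+1,t+L]$. Otherwise Lemma A1 would give an equilibrium with $|\xi(0)|\ge c$ and $|\xi|\le c$ on $[1,\infty)$, which we have just excluded. Iterating proves the first claim. The bound on the time average follows because $\xi$ is uniformly Lipschitz and $a'$ has a positive lower bound on the state space.

*Step 5: part (b).* At the steady state, the Jacobian of (6) has determinant $-(\phi+1-p^*)G'(\kappa^*)<0$ and positive off-diagonal entries. So there are centered linear coordinates $(y_1,y_2)$ in which (6) reads

$$\dot y_1=\mu y_1+O(|y|^2),\qquad\dot y_2=-\nu y_2+O(|y|^2),\qquad\mu,\nu>0,$$

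with $y_1$ increasing in both arguments. Apply them to $(\bar\kappa,\omega)$, and let $R=\{|y_1|,|y_2|\le r\}$. Choose a small constant $\vartheta>0$, then a small $r$, and then any initial state close enough to $z^*$.

For $|\tau|\le\vartheta r$, begin with a phase of length $|\tau|$. Set $p=0$ and $\alpha^j=1$ if $\tau>0$, and set $p=1$ and $\alpha^j=0$ if $\tau<0$. Solve (5) backward from $s^f=s^m=0$ at the end of the phase. The surpluses are positive in the first case and negative in the second, so the equilibrium conditions hold. The first kind of phase raises $\bar\kappa$ and $\omega$, and the second lowers both. The path stays in $R$ because $\vartheta$ is small.

Continue with swings, or with (6) if $\xi=0$. Each swing solves a smooth system, has $p,\alpha^P\in(0,1)$, and ends transversally. So the path satisfies the equilibrium conditions and is continuous in $\tau$. While it stays in $R$, (12) keeps $|\xi|\le r^2$. The swings last a time comparable to $\delta_n$. They do not accumulate, because $\delta_{n+1}\ge\delta_n-C\delta_n^2$ implies $\sum\delta_n=\infty$.

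The pair $(\bar\kappa,\omega)$ now obeys (6) up to $O(r^2)$. It can therefore leave $R$ only through $y_1=\pm r$, and only transversally. It leaves through $y_1=r$ when $\tau=\vartheta r$ and through $y_1=-r$ when $\tau=-\vartheta r$. The two sets of exiting $\tau$ are open and disjoint, so for some $\tau$ the path never leaves. This path is an equilibrium, and $\delta_n\to0$ by (12). ∎

### A.7 Proof of Proposition 3

For small $\lambda^f$ we have $\chi=0$, and the hypothesis at $\kappa^*$ says $\rho>\varepsilon Q^*$. The constant $c$ in Proposition 2(a) can be chosen uniformly for small $\lambda^f$. This is because Lemma A1 allows varying shares, and the local estimates are uniform when the majority is pivotal.

Take any $\lambda_n^f\to0$ and equilibria with $\xi_n(0)\ne0$. It suffices to prove the conclusion along a subsequence. Consider a limit of these paths after time shifts that tend to infinity. Group $m$ alone determines entry, so by Proposition 1 it is at the steady state and $p=p^*$. With $Q(\kappa)=p^*a(\kappa)$ and $\omega^*=\phi+1-p^*$, group $f$ obeys (5) and

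$$\dot\kappa=\omega^*-\kappa\left[\phi+Q(\kappa)+(1-p^*)\alpha\right].$$

A bounded solution on $\mathbb R$ stays in $[\kappa_L,\kappa_H]$, where $s\dot\kappa\le0$. Following the Hamiltonian idea in Matsuyama (1991), define

$$J=-\omega^*s+\kappa\left[(\phi+Q(\kappa))s+(1-p^*)s^+\right]+\int_{\kappa^*}^{\kappa}(Q-Q^*).$$

Differentiation gives $\dot J=-(\rho-\kappa Q'(\kappa))\,s\dot\kappa\ge0$. If $J$ is constant on $[0,\infty)$, then $s\dot\kappa=0$ there, so $\kappa\in\{\kappa_L,\kappa^*,\kappa_H\}$ by (F1). By continuity and boundedness, the path is then at one of the three rest points.

Pass to a subsequence along which the lower and upper limits in time of $J$ on the $n$th path converge, to $\underline J$ and $\overline J$. Suppose $\underline J<\overline J$. Choose $\underline J<j'<j<\overline J$, where $j$ is not the value of $J$ at a rest point. For large $n$ there is $t_n\ge n$ at which $J=j$, and after which $J\le j$ until it reaches $j'$. In the shifted limit $J$ is nondecreasing, so it never reaches $j'$. It therefore equals $j$ on $[0,\infty)$, a contradiction.

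Thus $\underline J=\overline J$, and every limit taken with sufficiently late shifts is a rest point. So for large $n$ the path eventually remains arbitrarily close to the set of rest points, and by continuity close to just one. Proposition 2(a) excludes $\kappa^*$. ∎

### A.8 Proof of Proposition 4

(a) By (F3) and boundedness, $\xi\sigma\le0$ at all dates. Consider the dates with $\xi>0$. If $\sigma<0$, then $\alpha^m\ge\alpha^f$. On $\{\sigma=0\}$, (8) forces $p=0$. The common surplus is then nonzero by (F1), so $\alpha^m=\alpha^f$. Lemma 1 gives $x^ma^m>x^fa^f$. Hence (1) yields

$$\dot x^m-\dot x^f\le-\phi(x^m-x^f).$$

The case $\xi<0$ is symmetric.

(b) By (a), Lemma A3 applies from a date that is common to all equilibria. From then on $p>0$, so $\sigma$ has the strict sign of $-\xi$ whenever $\xi\ne0$. Thus $|\xi|$ falls at rate at least $k_0$ until it is zero. After that, (8) and boundedness give $\sigma=0$. ∎

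### A.9 Proof of Proposition 5

(a) Take the equilibrium constructed in A.3. By (9) and (7), it has $\xi\ge0$, and $\dot\xi\ge-C\xi$ after $T$.

Consider an approximating $\eta$-path at a date after $T$ with $z$ near $z^*$ and $p<1$, so that $Y>0$. If $\alpha^m=0$, then $\alpha^f\ge\Gamma/(\lambda^f\kappa^f)$. If $\alpha^f=1$, then $\lambda^m\kappa^m(1-\alpha^m)=\sum\lambda^j\kappa^j-\Gamma-Y$. Since $0<\alpha^*<1$, there is $c_1>0$ such that in both cases

$$(1-p)(\alpha^f-\alpha^m)\ge c_1(1-p)-C(1-p)Y.$$

This inequality passes to the weak limit. Take $U$ small. Wherever the conclusion of Lemma A3 holds after $T$, we have $Y=0$, so (7) gives $\dot\xi\ge k_2$ for a constant $k_2>0$.

With $c$ and $L_0$ from that lemma, put $L=2L_0+2c/k_2$. The gap cannot stay in $[0,c]$ on an interval of length $L$ after $T$. Together with $\dot\xi\ge-C\xi$, this gives $\xi(t)\ge ce^{-CL}$ for all $t\ge T+L$.

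(b) Let $\ell\ge2L_0+1$. Under a permanent quota, a gap that reaches zero stays there by Proposition 4(a). The regimes coincide when $\xi=0$. So every permanent quota equilibrium is a parity sunset equilibrium, with repeal by $T^*+\ell$.

Conversely, take a parity sunset equilibrium. Its repeal date $T$ is finite, since otherwise Proposition 4(b) would trigger repeal. We have $\xi=0$ on $[T-\ell,T]$. In the middle of this window, Lemma A3 and $\dot\xi=0$ give $\sigma=s^P=0$. By (8), $\sigma=0$ on the whole window, which therefore is symmetric and contains a mixing date.

Suppose that this symmetric stretch ends at a finite date $t_1\ge T$. From the mixing date the path follows (6) until $t_1$ or until $\kappa$ first reaches $\kappa_0$ or $\kappa_1$. It cannot arrive with $\omega=\omega_i$. Indeed, (6) and (10) give $\dot\kappa=0>\ddot\kappa$ at $(\kappa_0,\omega_0)$ and $\dot\kappa=0<\ddot\kappa$ at $(\kappa_1,\omega_1)$, so these points cannot be reached from inside.

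Any arrival therefore has $\omega<\omega_0$ at $\kappa_0$, or $\omega>\omega_1$ at $\kappa_1$. After it, $s\ne0$ by Lemma A2. In every case Lemma A4(b) extends symmetry beyond $t_1$, a contradiction. So the path is symmetric from $T-\ell$ on, and it is a permanent quota equilibrium. ∎

## Appendix B: Numerical Example

In terms of the prior $\pi$, the hiring threshold is $1-\pi$, and

$$\kappa=\frac{2\pi}{3(1-\pi)},\qquad a=\pi(2-\pi),\qquad\hat\alpha=25\pi+1-\frac1\pi,\qquad\varepsilon=\frac{2(1-\pi)^2}{2-\pi}.$$

The point $\kappa_0$ corresponds to $\pi=0.19$, where $\hat\alpha>0.48$. The point $\kappa_1=1/6$ corresponds to $\pi=0.2$.

On $[0.19,0.2]$, with derivatives taken in $\pi$, we have $-\hat p'>4.2$, $\kappa\hat\alpha\le1/6$, $\kappa'<1.05$, $1-\hat p<0.045$ and $\hat\alpha'<53$. Hence

$$G'=-\hat p'(1-\kappa\hat\alpha)-\kappa'\left[\phi+Q^*+(1-\hat p)\hat\alpha\right]-\kappa(1-\hat p)\hat\alpha'>3.5-0.48-0.40>0.$$

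Direct evaluation gives $G<-0.001$ at $\pi=0.1905$ and $G>0.0007$ at $\pi=0.191$. The unique zero lies between these values, where $0.51<\hat\alpha<0.54$.
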